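\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\title{\MakeUppercase{On the Determinant Formula of Frobenius and Stickelberger}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A recently translated note of \textit{Frobenius} and
\textit{Stickelberger}\footnote{Zur Theorie der elliptischen Functionen,
J.~reine angew.\ Math.~83 (1877), 175--179; English translation by
K.~Khazanzheiev and G.~Hesketh, arXiv:2603.27466. Our formulas (2), (3), (4)
bear the same numbers there, and our $\zeta$ is their $\psi$.}
evaluates a bordered determinant of Weierstrass zeta functions, formula (2)
below, and deduces from it formulas (3) of \textit{Hermite} and (4) of
\textit{Kiepert}. We show that each of the three comes from a single column
operation, the one that evaluates Vandermonde's determinant by replacing $x^n$
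with $(x-u_0)\cdots(x-u_{n-1})$.

The original proof finds a hidden zero of the determinant by Abel's theorem,
factors the determinant in each variable, and fixes the remaining constant by a
separate induction. A limit lemma for coalescing arguments then leads to (3)
and (4). Later proofs mostly concern an equivalent determinant of
\textit{Frobenius}\footnote{\"Uber die elliptischen Functionen zweiter Art,
J.~reine angew.\ Math.~93 (1882), 53--68.} with an additional parameter, which
has to be removed to reach (2). The shortest of them either compare the periods
and poles of the two sides,\footnote{V.~\textit{Prokofev} and
A.~\textit{Zabrodin}, Elliptic Cauchy matrices, Funct.\ Anal.\ Appl.~58 (2024),
289--298, show that the quotient of the two sides is constant, and obtain the
constant from Cauchy's rational determinant. For an induction that compares
residues, see for example M.-x.~\textit{Huang}, arXiv:2610.18452,
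Appendix~A.2.} or combine elimination with the three-term identity for
$\sigma$, which must be proved first.\footnote{L.~\textit{Feh\'er},
C.~\textit{Klim\v{c}\'{\i}k} and S.~\textit{Ruijsenaars}, A note on the Gauss
decomposition of the elliptic Cauchy matrix, arXiv:1011.5794. Our quotients
$R_n/R_{n-1}$ correspond to their pivots. A related proof by condensation is
due to T.~\textit{Amdeberhan}, Electron.\ J.~Combin.~7 (2000), N6.}
Closest to the present note is the known observation that such determinants can
be evaluated by induction from an explicit partial fraction expansion of theta
quotients.\footnote{V.~P.~\textit{Spiridonov}, Essays on the theory of elliptic
hypergeometric functions, arXiv:0805.3135, section ``Partial fraction
decompositions and determinants''; H.~\textit{Rosengren}, Elliptic
hypergeometric functions, arXiv:1608.06161, last exercise of \S\,1.6.}

Our ingredients are classical too. The saving comes from using the coefficients
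of the ordinary expansion in $\zeta$ as multipliers of the columns: the border
then takes care of itself, and only one coefficient has to be computed. We never
examine the periods, zeros or poles of a determinant. We need neither Abel's
theorem, nor the factorisation of elliptic functions, nor any addition theorem.
No constant is left to be determined, and (3) and (4) require no limit lemma.
We begin with the column operation and the expansion.

\medskip

Let $D$ be a determinant, and $D'$ the minor obtained by deleting its last row
and column ($D'=1$ if nothing remains). Suppose that a linear combination of
the columns of $D$, in which the last column has the multiplier $k$, has the
entries $0,\dots,0,p$. Putting this combination in place of the last column, we
see that
\begin{equation}
k\,D=p\,D'.
\end{equation}

Fix a lattice of periods. Of the function $\sigma$ we use only the following
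facts. It is entire and odd, its zeros are simple and lie exactly at the
periods, $\sigma'(0)=1$, and for each period $\omega$
\begin{equation*}
\sigma(x+\omega)=\pm e^{\eta(x+\omega/2)}\sigma(x),
\end{equation*}
where $\eta$ and the sign depend only on $\omega$. Thus a finite product
$\prod_j\sigma(x-a_j)/\sigma(x-b_j)$ is elliptic when $\sum a_j=\sum b_j$.
Moreover $\zeta=\sigma'/\sigma$ satisfies $\zeta(x+\omega)=\zeta(x)+\eta$, and
its only singularities are simple poles of residue $1$ at the periods.

Let $f$ be an elliptic function whose poles are at most simple and lie, up to
periods, at the incongruent points $-v_0,\dots,-v_n$, with residues
$r_0,\dots,r_n$. Then, for some constant $c$,
\begin{equation*}
\begin{aligned}
0&=r_0+\dots+r_n,\\
f(x)&=c+r_0\,\zeta(x+v_0)+\dots+r_n\,\zeta(x+v_n).
\end{aligned}
\tag{$*$}
\end{equation*}
The first equation follows by integrating $f$ around a period parallelogram. It
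shows that $f(x)-\sum r_\beta\,\zeta(x+v_\beta)$ is doubly periodic. This
difference has no poles, so it is constant by Liouville's
theorem.\footnote{This is \textit{Hermite}'s decomposition into simple
elements. For it, and for the properties of $\sigma$ listed above, see
\textit{Whittaker} and \textit{Watson}, A Course of Modern Analysis, 4th~ed.,
Chapter~XX.}

\medskip

Now consider
\begin{equation*}
R_n=\begin{vmatrix}
0&1&\dots&1\\
1&\zeta(u_0+v_0)&\dots&\zeta(u_0+v_n)\\
\vdots&\vdots&&\vdots\\
1&\zeta(u_n+v_0)&\dots&\zeta(u_n+v_n)
\end{vmatrix},
\end{equation*}
where no $u_\alpha+v_\beta$ is a period, and put
$s_m=u_0+v_0+\dots+u_m+v_m$. Assume for the moment that the $v_\beta$ are
incongruent and that no $s_m$ is a period. By $(*)$, combining the columns of
$R_n$ with the multipliers $c,r_0,\dots,r_n$ gives the column
\begin{equation*}
0,\quad f(u_0),\quad\dots,\quad f(u_n).
\end{equation*}
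For $n\ge1$ we therefore choose an $f$ that vanishes at $u_0,\dots,u_{n-1}$:
\begin{equation*}
f(x)=\frac{\sigma(x+v_n+s_{n-1})}{\sigma(x+v_n)}
\prod_{\beta<n}\frac{\sigma(x-u_\beta)}{\sigma(x+v_\beta)}.
\end{equation*}
It is elliptic, because the shifts of $x$ add up to $v_0+\dots+v_n$ in both the
numerator and the denominator. Since $\sigma$ is odd, its residue at $-v_n$ is
\begin{equation*}
r_n=\sigma(s_{n-1})\prod_{\beta<n}\frac{\sigma(u_\beta+v_n)}{\sigma(v_n-v_\beta)}.
\end{equation*}
Rule (1) gives $r_nR_n=f(u_n)R_{n-1}$, that is,
\begin{equation*}
\frac{R_n}{\sigma(s_n)}=\frac{R_{n-1}}{\sigma(s_{n-1})}\cdot
\frac{1}{\sigma(u_n+v_n)}\prod_{\beta<n}
\frac{\sigma(u_n-u_\beta)\,\sigma(v_n-v_\beta)}
     {\sigma(u_n+v_\beta)\,\sigma(u_\beta+v_n)}.
\end{equation*}
Iterating down to $R_0/\sigma(s_0)=-1/\sigma(u_0+v_0)$, we obtain the formula
of \textit{Frobenius} and \textit{Stickelberger},
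\begin{equation}
-R_n=\frac{\sigma(u_0+v_0+\dots+u_n+v_n)
\prod_{\alpha>\beta}\sigma(u_\alpha-u_\beta)\,\sigma(v_\alpha-v_\beta)}
{\prod_{\alpha,\beta}\sigma(u_\alpha+v_\beta)},
\end{equation}
with indices running from $0$ to $n$. The temporary assumption holds on a dense
set, and both sides are continuous wherever no $u_\alpha+v_\beta$ is a period.
Hence (2) holds for all such arguments, and the proof is
complete.\footnote{The later determinant of \textit{Frobenius} follows. Subtract
the row of $u_0$ from the rows below it, and the column of $v_0$ from the
columns to its right. Then $-R_n$ becomes the determinant of order $n$ whose
$(\alpha,\beta)$ entry is $-R_1$ formed from $u_0,v_0,u_\alpha,v_\beta$.
Evaluate these entries by (2), put $\lambda=u_0+v_0$, and cancel the row and
column factors. With indices running from $1$ to $n$, what remains of (2) is
\[
\det\frac{\sigma(\lambda+u_\alpha+v_\beta)}{\sigma(\lambda)\,\sigma(u_\alpha+v_\beta)}
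=\frac{\sigma\bigl(\lambda+\sum(u_\alpha+v_\alpha)\bigr)}{\sigma(\lambda)}\cdot
\frac{\prod_{\alpha>\beta}\sigma(u_\alpha-u_\beta)\,\sigma(v_\alpha-v_\beta)}
{\prod_{\alpha,\beta}\sigma(u_\alpha+v_\beta)}.
\]}

\medskip

For the other two formulas we set every $v_\beta$ equal to $0$. This cannot be
done directly in (2), where both sides would vanish, but it can be done in $f$.
With $t_m=u_0+\dots+u_m$, the result is the elliptic function
\begin{equation*}
g(x)=\frac{\sigma(x+t_{n-1})}{\sigma(x)^{n+1}}\prod_{\beta<n}\sigma(x-u_\beta).
\end{equation*}
Up to periods its only possible pole is $0$, of order at most $n+1$, and the
residue there is therefore zero. Put $\wp=-\zeta'$. The principal part of
$\wp^{(j-1)}$ at $0$ is $(-1)^{j-1}j!\,x^{-j-1}$, so Liouville's theorem gives,
as before,
\begin{equation*}
\begin{gathered}
g(x)=c_0+c_1\wp(x)+\dots+c_n\wp^{(n-1)}(x),\\
c_n=-\frac{\sigma(t_{n-1})}{n!}\prod_{\beta<n}\sigma(u_\beta).
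\end{gathered}
\tag{$**$}
\end{equation*}
Here $c_n$ is read off from the coefficient of $x^{-n-1}$, and the $u_\beta$
need not be distinct.

Let $H_n$ be the determinant with the rows
$1,\wp(u_\alpha),\dots,\wp^{(n-1)}(u_\alpha)$ for $\alpha=0,\dots,n$, where no
$u_\alpha$ is a period. Combining its columns with the multipliers
$c_0,\dots,c_n$ gives $0,\dots,0,g(u_n)$. Thus $c_nH_n=g(u_n)H_{n-1}$ by (1).
If no $t_m$ is a period, this says that
\begin{equation*}
\frac{H_n}{\sigma(t_n)}=\frac{H_{n-1}}{\sigma(t_{n-1})}\cdot
\frac{-n!}{\sigma(u_n)^{n+1}}
\prod_{\beta<n}\frac{\sigma(u_n-u_\beta)}{\sigma(u_\beta)}.
\end{equation*}
Starting from $H_0=1$, and removing the condition on the $t_m$ by continuity,
we find the formula of \textit{Hermite} (J.~reine angew.\ Math.~82, p.~343):
\begin{multline}
\begin{vmatrix}
1&\wp(u_0)&\dots&\wp^{(n-1)}(u_0)\\
\vdots&\vdots&&\vdots\\
1&\wp(u_n)&\dots&\wp^{(n-1)}(u_n)
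\end{vmatrix}\\
=(-1)^n\,1!\,2!\cdots n!\;
\frac{\sigma(u_0+\dots+u_n)\prod_{\alpha>\beta}\sigma(u_\alpha-u_\beta)}
{\prod_\alpha\sigma(u_\alpha)^{n+1}}.
\end{multline}

\medskip

Finally, let $u$ not be a period, and let $K_n$ be the determinant with the
entries $\wp^{(\alpha+\beta-1)}(u)$ for $\alpha,\beta=1,\dots,n$. In $(**)$
take $u_0=\dots=u_{n-1}=u$, so that
\begin{equation*}
g(x)=\frac{\sigma(x+nu)\,\sigma(x-u)^n}{\sigma(x)^{n+1}},\qquad
c_n=-\frac{\sigma(nu)\,\sigma(u)^n}{n!}.
\end{equation*}
Combining the columns of $K_n$ with the multipliers $c_1,\dots,c_n$ gives
$g'(u),\dots,g^{(n)}(u)$. Because of the factor $\sigma(x-u)^n$, the first
$n-1$ of these numbers are zero, and the last is
$n!\,\sigma((n+1)u)/\sigma(u)^{n+1}$. If none of $u,2u,\dots,nu$ is a period,
rule (1) yields
\begin{equation*}
\frac{K_n}{\sigma((n+1)u)}=\frac{K_{n-1}}{\sigma(nu)}\cdot
\frac{-(n!)^2}{\sigma(u)^{2n+1}}.
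\end{equation*}
We have $K_0=1$ and $1+3+\dots+(2n+1)=(n+1)^2$. Iteration, with continuity at
the excluded values, gives the formula of \textit{Kiepert}
(J.~reine angew.\ Math.~76, p.~31) for every $u$ that is not a period:
\begin{equation}
\begin{vmatrix}
\wp'(u)&\dots&\wp^{(n)}(u)\\
\vdots&&\vdots\\
\wp^{(n)}(u)&\dots&\wp^{(2n-1)}(u)
\end{vmatrix}
=(-1)^n\,(1!\,2!\cdots n!)^2\,\frac{\sigma((n+1)u)}{\sigma(u)^{(n+1)^2}}.
\end{equation}

\end{document}
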